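\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Db}{\mathbf{D}^{b}}
\newcommand{\reg}{\textnormal{reg}}
\newcommand{\sing}{\textnormal{sing}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[$K$-theory for Leavitt path algebras by d\'evissage]{$\boldsymbol{K}$-theory for Leavitt path algebras: a short proof by d\'evissage}
\author{Claude}
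\date{Autonomous unpublished manuscript}


\begin{abstract}
Gabe, Ruiz, Tomforde, and Whalen placed the algebraic $K$-groups of the Leavitt path algebra of a countable graph in a long exact sequence with those of the ground field. We give a short proof of their theorem from the localization, d\'evissage, and additivity theorems. The proof does not assume the row-finite case, and it uses no desingularization, Nil-groups, or homotopy $K$-theory. Sinks, sources, and infinite emitters are all handled at once, and the graph need not be countable. We also recall how the sequence yields the classification by $K_0$ and $K_6$ over number fields.
\end{abstract}

\maketitle

\section{Introduction}

Algebraic $K$-theory supplies the principal invariants in the classification of Leavitt path algebras. For a graph $E$ and a field $\kk$, the groups $K_n(L_\kk(E))$ are computed from a long exact sequence whose other terms involve only the $K$-groups of $\kk$ and the vertex matrix of $E$. Ara, Brustenga, and Corti\~nas found this sequence for row-finite graphs \cite[Theorem~7.6]{abc}. Gabe, Ruiz, Tomforde, and Whalen established it for all countable graphs \cite[Theorem~3.1]{grtw}, and the computations and classification results of their paper are derived from it.

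The statement is simple, but the known proofs pass through a good deal of other material. In \cite{abc}, the algebra of a finite graph without sources is written as a corner skew Laurent polynomial ring. Excision and the $K$-theory of twisted Laurent polynomials give the sequence up to Nil-groups. One must then allow sources, pass to row-finite graphs, and show that the Nil-groups vanish. The proof in \cite{grtw} applies this result to a desingularization of $E$ and returns to $E$ by a calculation with infinite matrices.

A second route, which covers arbitrary graphs, is due to Corti\~nas and Montero \cite[Sections~4 and~5]{cm}. They use quasi-homomorphisms and polynomial homotopies to show that the Cohn algebra of $E$ is equivalent in bivariant $K$-theory to the span of its vertices, and then apply excision. Lescure \cite{lescure} has recently given an argument of the same kind for Cuntz-Pimsner rings. This route computes homotopy $K$-theory, so a regularity theorem is still needed in order to reach $K$-theory itself. The papers \cite{abc,cm,lescure} allow much more general coefficients than fields, which suggests the following question.

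\medskip

\noindent \textbf{Question:} Over a field, can the long exact sequence be obtained for all graphs directly from the foundational theorems of $K$-theory?

\medskip

We show that it can. The vertices and the idempotents $ee^*$ span a commutative algebra $D$, and $L_\kk(E)$ arises from $D$ by adjoining an equivalence between $r(e)$ and $ee^*$ for each edge $e$. We cut this equivalence in two: we add an idempotent $u_e$, together with one arrow to it from $ee^*$ and one from $r(e)$. This produces a triangular matrix algebra $\Lambda$, whose $K$-theory is that of its diagonal. Inverting the arrows recovers $L_\kk(E)$ up to Morita equivalence. The cokernels of the arrows have only scalar endomorphisms and no nonzero maps to one another, so d\'evissage computes the third term of the localization sequence.

The individual ideas have earlier sources. Leavitt path algebras were described through Bergman's universal isomorphisms \cite{bergman} by Ara, Moreno, and Pardo \cite{amp}. Obtaining such constructions by localizing a triangular matrix ring is a method of Schofield \cite{schofield}. The closest precedent for our argument is Ranicki's observation \cite[Section~2.3]{ranicki} that, for an HNN extension, the localization sequence of Neeman and Ranicki \cite{nr} is a stabilization of Waldhausen's Mayer-Vietoris sequence \cite{waldhausen}. Steps~2 and~3 below amount to a direct proof of the instance of \cite{nr} that we need, and Step~1 uses Ringel's process of simplification \cite{ringel}. Ara and Brustenga \cite{ab} combined localization and d\'evissage to compute the $K$-theory of a further localization of $L_\kk(E)$, taking that of $L_\kk(E)$ from \cite{abc}. Our contribution is the choice of $\Lambda$ and the resulting proof, which assumes none of the results mentioned so far.

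Section~2 fixes notation and states the general facts from $K$-theory that we use. Section~3 contains the proof of the long exact sequence. In Section~4 we recall, for completeness, how the classification results of \cite{grtw} follow from the sequence and a theorem of Ruiz and Tomforde.

\section{Preliminaries}

Throughout, $\kk$ is a field and $E = (E^0, E^1, r, s)$ is a directed graph of any cardinality. A vertex is \emph{regular} when it emits a finite nonzero number of edges and \emph{singular} otherwise, and we write $E^0 = E^0_\reg \sqcup E^0_\sing$ accordingly. The algebra $L_\kk(E)$ is the universal $\kk$-algebra on orthogonal idempotents $v \in E^0$ and elements $e, e^*$ for $e \in E^1$ such that
\[
e = s(e)\,e\,r(e), \qquad e^* = r(e)\,e^*s(e), \qquad e^*f = \delta_{e,f}\, r(e),
\]
and $v = \sum_{s(e)=v} ee^*$ for each regular vertex $v$. For an abelian group $G$, the notation $G^S$ means the direct sum of copies of $G$ indexed by $S$.

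Each algebra $R$ below has a \emph{complete family} of orthogonal idempotents, that is, a family for which $R = \bigoplus_{z,z'} zRz'$. Modules are right modules $N$ with $NR = N$, and we identify $\Hom_R(pR, N)$ with $Np$ for an idempotent $p$. The category $\per R$ of perfect complexes is the thick subcategory of the derived category generated by the modules $zR$. We use nonconnective $K$-theory, and triangulated categories and functors carry their usual enhancements (see \cite{schlichting} or \cite[Section~9]{bgt}). Since $K$-theory commutes with filtered colimits, $K_n(R) = K_n(\per R)$ is the colimit of the $K_n$-groups of the unital corners of $R$.

Let $\cC$ be $\per R$ or the bounded derived category $\Db(\cA)$ of an essentially small $\kk$-linear abelian category. An object $Y$ of $\cC$ determines a functor $-\otimes_\kk Y \colon \per \kk \to \cC$. By the additivity theorem, these functors induce a homomorphism
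\[
\mu \colon K_n(\kk) \otimes_\Z K_0(\cC) \longrightarrow K_n(\cC)
\]
that is natural for $\kk$-linear exact functors. We need three standard facts, each valid for all $n \in \Z$.

\begin{itemize}
\item[(K1)] \emph{Localization} \cite[Theorem~9]{schlichting}. Let $\cC' \to \cC \to \cC''$ be exact functors of triangulated categories with zero composite. Suppose that $\cC' \to \cC$ and $\cC/\cC' \to \cC''$ are fully faithful, and that every object of $\cC''$ is a summand of one coming from $\cC$. Then there is a long exact sequence
\[
\cdots \to K_n(\cC') \to K_n(\cC) \to K_n(\cC'') \to K_{n-1}(\cC') \to \cdots.
\]
\item[(K2)] \emph{D\'evissage.} Suppose that all objects of $\cA$ have finite length and all simple objects have endomorphism ring $\kk$. Then $K_0(\Db(\cA))$ is free on the isomorphism classes of simple objects, and $\mu$ is an isomorphism for $\Db(\cA)$. This is \cite[\S5, Corollary~1]{quillen} for $n \geq 0$. For $n<0$ both sides vanish by \cite[Theorem~7]{schlichting}.
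\item[(K3)] \emph{Triangular matrices.} The inclusion of the diagonal $R \times S$ in a triangular matrix ring $\left(\begin{smallmatrix} R & M \\ 0 & S \end{smallmatrix}\right)$ induces an isomorphism on $K_n$. This consequence of additivity appears in \cite{keating} for unital rings, and it extends to our algebras by taking the colimit over corners.
\end{itemize}

\section{A Direct Proof of the Long Exact Sequence}

\begin{theorem}[{cf.\ \cite[Theorem~3.1]{grtw}}] \label{main}
Let $E$ be any graph, let $\kk$ be a field, and define
\[
M_E \colon \Z^{E^0_\reg} \to \Z^{E^0}, \qquad M_E(v) = \Big( \sum_{s(e) = v} r(e) \Big) - v.
\]
Equivalently, $M_E = \left( \begin{smallmatrix} B_E^t - I \\ C_E^t \end{smallmatrix} \right)$, where $(B_E \ \, C_E)$ consists of the rows of the vertex matrix indexed by regular vertices. Then there is a long exact sequence, with $n$ ranging over $\Z$,
\[
\cdots \to K_n(\kk)^{E^0_\reg} \xrightarrow{M_E} K_n(\kk)^{E^0} \to K_n(L_\kk(E)) \to K_{n-1}(\kk)^{E^0_\reg} \xrightarrow{M_E} \cdots.
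\]
\end{theorem}

\begin{proof}
Put $L := L_\kk(E)$ and $\Omega := E^1 \sqcup E^0_\sing$. For an edge $e$, let $p_e \colon \Omega \to \kk$ be the indicator function of $\{e\}$. For a vertex $v$, let $p_v$ be the indicator function of $s^{-1}(v) \cup (\{v\} \cap \Omega)$. These functions are nonzero idempotents, and $p_v = \sum_{s(e)=v} p_e$ when $v$ is regular. They span an algebra $D$ with basis $\{ p_\omega : \omega \in \Omega \}$, and $p_v \mapsto v$, $p_e \mapsto ee^*$ defines a homomorphism $D \to L$. Any finite subset of this basis spans a finite product of copies of $\kk$, and its classes form a basis for $K_0$ of that product. Hence $K_0(D)$ is free on the $[p_\omega]$, and $\mu$ is an isomorphism for $D$.

For each edge $e$ take new symbols $u_e$, $a_e$, $b_e$. Let $X := \{ a_e, b_e : e \in E^1 \}$, and for $x \in X$ set
\[
(u_x, q_x) := \begin{cases} (u_e,\, p_e) & \text{if } x = a_e, \\ (u_e,\, p_{r(e)}) & \text{if } x = b_e. \end{cases}
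\]
Let $xD$ be a copy of the right $D$-module $q_xD$, with $x$ corresponding to $q_x$, and define
\[
\Lambda := \begin{pmatrix} \bigoplus_{e} \kk u_e & \bigoplus_{x} xD \\ 0 & D \end{pmatrix}.
\]
Here the $u_e$ are orthogonal idempotents, and $u_e$ acts on $\bigoplus_x xD$ as the projection onto $a_eD \oplus b_eD$. The $u_e$ and $p_v$ together form a complete family, which we call $Z$. We have
\[
q_x\Lambda = q_xD, \qquad u_e\Lambda = \kk u_e \oplus a_eD \oplus b_eD, \qquad \Lambda u_e = \kk u_e.
\]
So left multiplication by $x$ is injective on $q_x\Lambda$, and we define $T_x$ by the exact sequence
\begin{equation} \label{resolution}
0 \longrightarrow q_x\Lambda \xrightarrow{\ x\ } u_x\Lambda \longrightarrow T_x \longrightarrow 0.
\end{equation}
Thus $\Hom(T_x, N) = \{ t \in Nu_x : tx = 0 \}$ for every module $N$. The space $\Lambda u_x$ is spanned by $u_x$, and $u_xx = x \neq 0$. The space $T_yu_x$ is zero unless $u_x = u_y$, and in that case it is spanned by the class of $u_y$, which $x$ kills exactly when $x = y$. Therefore
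\begin{equation} \label{homs}
\Hom(T_x, \Lambda) = 0, \qquad \End(T_x) = \kk, \qquad \Hom(T_x, T_y) = 0 \ \text{ for } x \neq y.
\end{equation}
Let $\cA$ be the full category of $\Lambda$-modules that have a finite filtration with factors among the $T_x$. We will apply (K1) to $\Db(\cA) \to \per \Lambda \to \per L$.

\smallskip

\noindent \underline{Step 1}: \emph{$\cA$ is an abelian category with simple objects $T_x$, and $\Db(\cA)$ embeds fully faithfully in $\per \Lambda$.}

We check that a morphism $g \colon A \to A'$ of $\cA$ has its kernel and cokernel in $\cA$. Suppose first that $A = T_x$ and $g \neq 0$, and let $A'_j$ be the first term of a filtration of $A'$ that contains $g(A)$. By \eqref{homs}, the map $A \to A'_j/A'_{j-1}$ is an isomorphism. So $g$ is injective and $\coker g$ is filtered by the other factors of $A'$. In general, induct on the length of a filtration of $A$, with first term $T$. If $g(T) = 0$, apply the inductive hypothesis to $A/T \to A'$, whose kernel is $(\ker g)/T$ and whose cokernel is $\coker g$. Otherwise apply it to $A/T \to A'/g(T)$, which has the same kernel and cokernel as $g$. Thus $\cA$ is abelian, its objects have finite length, and by \eqref{homs} its distinct simple objects are the $T_x$.

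By \eqref{resolution}, each $A \in \cA$ has a resolution of length one by finitely generated projectives. Since $\cA$ is closed under extensions, $\Ext^1_\cA(A,-)$ agrees with $\Ext^1_\Lambda(A,-)$ on $\cA$, and so is right exact. Every class in $\Ext^2_\cA$ lies in the image of a connecting map, so $\Ext^2_\cA = 0$. Hence $\Ext^i_\cA$ and $\Ext^i_\Lambda$ agree on $\cA$ for all $i$, both being zero for $i \geq 2$. This gives the embedding. It also shows that each object of $\Db(\cA)$ is a finite direct sum of shifts of objects of $\cA$.

\smallskip

Form the Verdier quotient $\cQ := \per\Lambda / \Db(\cA)$ and the algebra
\[
Q := \bigoplus_{z,z' \in Z} \Hom_\cQ(z'\Lambda, z\Lambda).
\]
There is a canonical homomorphism $\Lambda \to Q$, which we suppress from the notation. As $T_x$ is zero in $\cQ$, there is an element $x' \in q_xQu_x$ with $xx' = u_x$ and $x'x = q_x$.

\smallskip

\noindent \underline{Step 2}: \emph{$\Hom_\cQ(z'\Lambda[i], z\Lambda) = 0$ for $z,z' \in Z$ and $i \neq 0$, and the algebra $Q$ is generated by $\Lambda$ and the $x'$.}

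Put $P := z\Lambda$. A morphism $z'\Lambda[i] \to P$ in $\cQ$ is a fraction $\sigma^{-1}g$, where $g \colon z'\Lambda[i] \to Y$ and where $\sigma \colon P \to Y$ is the map to the cone of some $N \to P$ with $N \in \Db(\cA)$. Write $N = A[-1] \oplus N'$, where $A \in \cA$ and $N'$ collects the other shifts. By \eqref{resolution} and \eqref{homs}, an object of $\cA$ has no nonzero map to $P[j]$ for $j \neq 1$. So $N' \to P$ is zero, and $Y$ is the direct sum of $N'[1]$ and the cone of $A[-1] \to P$. The projection onto the latter summand is invertible in $\cQ$. Composing $\sigma$ and $g$ with it, we may assume that $Y$ is a module, $\sigma$ is an inclusion, and $Y/P \cong A$. Since $z'\Lambda$ is projective, $g = 0$ unless $i = 0$.

It remains to treat the image of the right $\Lambda$-linear map
\[
\theta \colon Y = \bigoplus_{z' \in Z} \Hom_\Lambda(z'\Lambda, Y) \longrightarrow Q, \qquad \theta(g) := \sigma^{-1}g.
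\]
Choose $P = Y_0 \subseteq \cdots \subseteq Y_m = Y$ with factors among the $T_x$. The subspace $\theta(Y_0)$ comes from $\Lambda$. If $Y_j/Y_{j-1} \cong T_x$, lift the generator of $T_x$ to $t \in Y_ju_x$. Then $Y_j = Y_{j-1} + t\Lambda$ and $tx \in Y_{j-1}$, and
\[
\theta(t) = \theta(t)\,xx' = \theta(tx)\,x'.
\]
By induction, $\theta(Y)$ lies in the subalgebra generated by $\Lambda$ and the $x'$.

\smallskip

\noindent \underline{Step 3}: \emph{$\cQ$ is equivalent to $\per L$ up to direct summands.}

Let $\Lambda$ act from the left on the right $L$-module of columns
\[
U := \begin{pmatrix} \bigoplus_e ee^*L \\ L \end{pmatrix}
\]
as follows: $D$ acts on $L$ through $D \to L$, the idempotent $u_e$ projects onto the summand $ee^*L$, and $a_e$ and $b_e$ send $l \in L$ to the elements $ee^*l$ and $el$ of that summand. The derived tensor product with $U$ is a functor $\per\Lambda \to \per L$ that takes $p_v\Lambda$ to $vL$. It takes the maps $a_e$ and $b_e$ in \eqref{resolution} to the identity of $ee^*L$ and the isomorphism $e \colon r(e)L \to ee^*L$. So it kills each $T_x$ and induces a functor $\Phi \colon \cQ \to \per L$.

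Let $Q_0 := \bigoplus_{v,w \in E^0} p_vQp_w$. Then $\Phi$ gives a homomorphism from $Q_0$ to $\bigoplus_{v,w} \Hom_L(wL, vL) = L$. In the other direction, set
\[
\phi(v) := p_v, \qquad \phi(e) := a_e'b_e, \qquad \phi(e^*) := b_e'a_e.
\]
We have $\phi(e) \in p_{s(e)}Qp_{r(e)}$ and $\phi(e^*) \in p_{r(e)}Qp_{s(e)}$. Also $\phi(e)\phi(e^*) = p_e$, and $\phi(e^*)\phi(f) = \delta_{e,f}\,p_{r(e)}$ because $a_ea_f' = a_ep_ep_fa_f' = \delta_{e,f}\,u_e$. Thus $\phi$ defines a homomorphism $L \to Q_0$, and $\Phi\phi$ is the identity since it fixes the generators.

By Step~2, $Q$ is spanned by words in the $u_e$, $x$, $x'$, and elements of $D$. The $u_e$ are orthogonal to each other and to $D$. So a nonzero word that begins and ends in $D$ is a product of elements of $D$ and blocks $x'y$ with $x, y \in \{a_e, b_e\}$ for some $e$. These blocks are $p_e$, $p_{r(e)}$, $\phi(e)$, and $\phi(e^*)$. All such factors lie in $\phi(L)$, so $\phi$ is onto and $\Phi \colon Q_0 \to L$ is an isomorphism.

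Together with the vanishing in Step~2, this says that $\Phi$ is fully faithful on the shifts of the $p_v\Lambda$. These objects generate $\cQ$ as a thick subcategory, since $u_e\Lambda \cong p_{r(e)}\Lambda$ in $\cQ$, and their images $vL$ generate $\per L$. Hence $\Phi$ is fully faithful, and every object of $\per L$ is a summand of one in its image.

\smallskip

\noindent \underline{Step 4}: \emph{The localization sequence reduces to the stated one.}

By Steps~1 and~3, (K1) gives a long exact sequence
\begin{equation} \label{les}
\cdots \to K_n(\Db(\cA)) \to K_n(\Lambda) \to K_n(L) \to K_{n-1}(\Db(\cA)) \to \cdots.
\end{equation}
By (K2) and (K3), $\mu$ is an isomorphism for $\Db(\cA)$ and for $\Lambda$. Moreover, $K_0(\Db(\cA)) = \Z^X$, and $K_0(\Lambda)$ is free on the $[u_e]$ and $[p_\omega]$. By \eqref{resolution}, the first map in \eqref{les} is therefore $K_n(\kk) \otimes \Delta$, where
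\[
\Delta \colon \Z^X \to K_0(\Lambda), \qquad \Delta(a_e) = [u_e] - [p_e], \quad \Delta(b_e) = [u_e] - [p_{r(e)}].
\]
Choose one edge leaving each regular vertex, and let $E' \subseteq E^1$ consist of all edges not chosen. Trade the basis elements $a_e - b_e$ and $[p_e]$ of a chosen edge for their sums over all edges with the same source. After evident shears we obtain the following bases:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll|ll}
\multicolumn{2}{c|}{\Z^X} & \multicolumn{2}{c}{K_0(\Lambda)} \\ \hline
\sum_{s(e)=v} (a_e - b_e) & (v \in E^0_\reg) & [p_v] & (v \in E^0) \\
a_e - b_e & (e \in E') & [p_{r(e)}] - [p_e] & (e \in E') \\
b_e & (e \in E^1) & [u_e] - [p_{r(e)}] & (e \in E^1).
\end{array}
\]
In the first row, $\Delta$ sends the element indexed by $v$ to $\sum_{s(e)=v} [p_{r(e)}] - [p_v]$. In the other two rows it sends each element on the left to the one on the right. So $\Delta = M_E \oplus \operatorname{id}_W$ for a free abelian group $W$. Deleting the two summands $K_n(\kk) \otimes W$ from \eqref{les} for every $n$ preserves exactness and leaves the sequence in the theorem.
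\end{proof}

\begin{example}
If $E$ is a single loop, then $D = \kk$ and $\Lambda$ is the Kronecker algebra, which is derived equivalent to the projective line. The two modules $T_x$ correspond to the points $0$ and $\infty$, whose complement has coordinate ring $L_\kk(E) = \kk[t,t^{-1}]$. In this case the argument is the familiar computation of $K_n(\kk[t,t^{-1}])$ by removing two points from $\mathbb{P}^1$.
\end{example}

\section{Classification of Unital Leavitt Path Algebras}

The deductions in this section are condensed from \cite[Section~8]{grtw}. As there, we use the following theorem of Ruiz and Tomforde \cite[Theorem~7.4]{rt}. Suppose that $E_1$ and $E_2$ each have finitely many vertices and infinitely many edges, and that $L_\kk(E_1)$ and $L_\kk(E_2)$ are simple. Then these algebras are Morita equivalent exactly when their $K_0$-groups are isomorphic and the graphs have equally many singular vertices.

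\subsection{Counting singular vertices}
A \emph{size function} in the sense of \cite{grtw} is an isomorphism invariant $F$ of abelian groups, with values in $\{0, 1, \ldots, \infty\}$, that vanishes on torsion groups, is additive on finite direct sums, and satisfies $F(G/H) = F(G)$ whenever $F(H) = 0$. It is \emph{exact} if it is additive on short exact sequences. The rank is an exact size function.

\begin{corollary} \label{size}
Let $F$ be a size function, let $n \geq 1$, and put $\alpha := F(K_n(\kk))$ and $\beta := F(K_{n-1}(\kk))$. Assume that $0 < \beta < \infty$, and that either $\alpha = 0$, or $F$ is exact and $\alpha < \infty$. If $E^0$ is finite, then
\[
F(K_n(L_\kk(E))) = (\alpha + \beta) \rank K_0(L_\kk(E)) - \beta\, |E^0_\sing|.
\]
Consequently, $(K_0, K_n)$ is a complete Morita invariant for the simple Leavitt path algebras over $\kk$ of graphs with finitely many vertices and infinitely many edges.
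\end{corollary}

\begin{proof}
Let $m := \rank \ker M_E$ and $c := |E^0_\sing|$. For any abelian group $G$, the Smith normal form shows that, up to torsion direct summands, $M_E \colon G^{E^0_\reg} \to G^{E^0}$ has kernel $G^m$ and cokernel $G^{m+c}$. Since $K_0(\kk) = \Z$ and $K_{-1}(\kk) = 0$, Theorem~\ref{main} gives $\rank K_0(L_\kk(E)) = m + c$. It also gives a subgroup of $K_n(L_\kk(E))$ of size $(m+c)\alpha$ whose quotient has size $m\beta$. Under either hypothesis these sizes add, which proves the formula. So $K_0$ and $K_n$ determine $c$, and the last assertion follows from \cite[Theorem~7.4]{rt} and the Morita invariance of $K$-theory.
\end{proof}

\subsection{Number fields}
Let $\kk$ be a number field with $r_1$ real and $r_2$ complex places. By Borel's theorem \cite[Theorem~IV.1.18]{kbook}, for $j \geq 2$ the rank of $K_j(\kk)$ is $0$ if $j$ is even, $r_1 + r_2$ if $j \equiv 1 \pmod 4$, and $r_2$ if $j \equiv 3 \pmod 4$.

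\begin{corollary}
Let $n \in \{6, 10, 14, \ldots\}$ and $\beta := r_1 + r_2$. If $r_2 \neq 0$, we may instead take $n \in \{4, 8, 12, \ldots\}$ and $\beta := r_2$. If $E^0$ is finite, then
\[
|E^0_\sing| = \rank K_0(L_\kk(E)) - \frac{\rank K_n(L_\kk(E))}{\beta}.
\]
The pair $(K_0, K_n)$, and in particular $(K_0, K_6)$, classifies up to Morita equivalence the simple Leavitt path algebras over $\kk$ of graphs with finitely many vertices and infinitely many edges.
\end{corollary}

\begin{proof}
Apply Corollary~\ref{size} with $F = \rank$, for which $\alpha = 0$.
\end{proof}

\end{document}
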